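\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usetikzlibrary{decorations.pathmorphing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\LM}{\Lambda M}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\is}[2]{\{#1\backslash #2\}}
\newcommand{\er}[3]{\llbracket #1\backslash^{#2}#3\rrbracket}
\newcommand{\ir}[3]{\{\!\!\{#1\backslash^{#2}#3\}\!\!\}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathtt{A}}
\newcommand{\cB}{\mathtt{B}}
\newcommand{\cF}{\mathtt{F}}
\newcommand{\cL}{\mathtt{L}}
\newcommand{\cO}{\mathtt{O}}
\newcommand{\cT}{\mathtt{T}}
\newcommand{\LTT}{\mathtt{LTT}}
\newcommand{\LCC}{\mathtt{LCC}}
\newcommand{\dB}{\mathtt{dB}}
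\newcommand{\dM}{\mathtt{dM}}
\newcommand{\rS}{\mathtt{S}}
\newcommand{\rR}{\mathtt{R}}
\newcommand{\Rl}{\mathtt{R}^{\circ}}
\newcommand{\Rm}{\mathtt{R}^{\bullet}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fc}{\mathsf{fc}}

\title{A Short Proof of Strong Bisimulation\\ for a Classical Term Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Terms that differ only in the order of independent constructors are expected
to compute in lockstep. Bonelli, Kesner and Viso established this for $\LM$, a
refinement of Parigot's $\lambda\mu$-calculus with explicit substitutions and
replacements: their structural equivalence $\simeq$ is a strong bisimulation
for meaningful reduction. The purpose of this paper is to give a short and
self-contained proof of their theorem.

The difficulty is that reduction does not preserve the shape of the axioms of
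$\simeq$. We regard four of the five axioms as instances of one rule, which
exchanges two independent linear contexts. This rule keeps its shape under
every reduction step of $\LM$, so that its bisimulation diagrams close without
normalising anything. On normal forms for the administrative rules it is
derivable from the original axioms. The fifth axiom then leaves a single
overlap to be examined.
\end{abstract}

\section{Introduction}

The syntax of a programming language often imposes an order on constructs that
have nothing to do with each other. A \emph{structural equivalence} forgets
that order. The best guarantee that nothing else has been forgotten is that the
equivalence $\simeq$ be a \emph{strong bisimulation} for reduction
$\rightsquigarrow$: whenever $o\simeq p$ and $o\rightsquigarrow o'$, some $p'$
completes the diagram
\[
\begin{tikzcd}[column sep=small]
o \arrow[d,rightsquigarrow] \arrow[r,phantom,"\simeq"]
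  & p \arrow[d,rightsquigarrow] \\
o' \arrow[r,phantom,"\simeq"] & p'
\end{tikzcd}
\]
This paper is about proving such a property in the presence of control
operators.

\paragraph{Intuitionistic $\sigma$-Equivalence.}
Regnier's $\sigma$-equivalence~\cite{Reg94} permutes redexes in
$\lambda$-terms. It is not a strong bisimulation for $\beta$, but it gives rise
to one when $\beta$ is split into a rule that creates an explicit substitution
\emph{at a distance} and a rule that executes it~\cite{AK10,AK12,ABKL14}.
Results of this kind are usually proved by checking that the axioms are stable
under substitution, and then commuting one axiom with one reduction step (see
\emph{e.g.}~\cite{Acc23}).

\paragraph{Classical $\sigma$-Equivalence.}
Laurent~\cite{Lau03} extended $\sigma$-equivalence to Parigot's
$\lambda\mu$-calculus~\cite{Par92}. The strong bisimulation underlying this
extension was found by Bonelli, Kesner and Viso~\cite{KBV20,BKV24}; we follow
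the journal version~\cite{BKV24}. Their calculus $\LM$ has administrative
rules, called \emph{plain}, and \emph{meaningful} ones. Every object $o$ has a
plain normal form $\PP(o)$, and a step $\rightsquigarrow$ consists of one
meaningful step followed by plain normalisation. Their equivalence $\simeq$ is
generated by five axioms on plain normal forms, and their main theorem is that
it is a strong bisimulation for $\rightsquigarrow$.

The usual method does not apply directly, because the axioms are not stable
under \emph{replacement}, the operation that passes an argument to a
continuation. For example, one axiom swaps two contexts of the shape on the
left below, and passing $u$ to $\alpha$ destroys this shape:
\begin{equation}\label{eq:shape}
[\alpha]\,\lambda x.\mu\gamma.\boxdot
\qquad\text{becomes}\qquad
[\alpha']\,(\lambda x.\mu\gamma.\boxdot)\,u .
\end{equation}
The proof in \cite[Section~5 and Appendices~C, D]{BKV24} restores the shape by
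normalising. It compares the plain forms of the two sides of each axiom after
they are placed in a context, after a substitution, after a replacement, and
after a meaningful step. This takes eight auxiliary lemmas and a final analysis
of the overlaps between axioms and redexes.

\paragraph{Towards a Shorter Proof.}
Both contexts in (\ref{eq:shape}) are \emph{linear}, meaning that the hole is
not inside an argument, and both turn commands into commands. This much is
preserved by all the operations of the calculus. We therefore allow \emph{any}
two such contexts to be swapped, in any object, provided neither binds a symbol
of the other:
\[
\cA\pl{\cB\pl{q}}\ \bowtie\ \cB\pl{\cA\pl{q}} .
\]
We allow the same for linear contexts from terms to terms, if one of them
consists of explicit substitutions. These \emph{exchanges} cover all the axioms
except $\theta$, which is $\mu\alpha.[\alpha]\,t\simeq t$. The proof has three
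parts.
\begin{description}
\item[Commutation] Exchanges commute with every rule of $\LM$, plain or
meaningful. So does $\theta$, unless $\mu\alpha.[\alpha]\,t$ is applied to an
argument (Lemma~\ref{l:comm}).
\item[Derivability] An exchange between plain forms follows from the axioms of
$\simeq$ (Lemma~\ref{l:deriv}). This is the only place where we compute with
the four permutation axioms.
\item[Projection] Hence objects related by exchanges and $\theta$ have
$\simeq$-equivalent plain forms (Lemma~\ref{l:proj}).
\end{description}
The theorem is obtained by using commutation for the meaningful step and
projection for the normalisation that follows it.

\paragraph{Contributions.}
The calculus, the equivalence and the bisimulation theorem are due to Bonelli,
Kesner and Viso. This paper contributes:
\begin{enumerate}
\item the exchange of arbitrary linear command contexts, and the fact that it
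commutes with each rule of $\LM$ on all objects (Lemma~\ref{l:comm});
\item a proof of the full bisimulation theorem from four short lemmas
(Theorem~\ref{t:main}).
\end{enumerate}
No result of~\cite{BKV24} is assumed. The only external fact we use is Newman's
Lemma, to check that $\PP(o)$ is well defined.

\paragraph{Structure of the paper.}
Section~\ref{s:prelim} fixes notation and Section~\ref{s:calculus} recalls
$\LM$. Section~\ref{s:bisim} recalls $\simeq$ and contains the proof.
Section~\ref{s:conclusion} concludes and discusses related work. Existence and
uniqueness of plain forms, which the statement of the theorem presupposes, are
verified in the Appendix.

\section{Preliminary Notions}\label{s:prelim}

The reflexive-transitive closure of a relation is marked with a star. A
relation $\to$ is \textbf{terminating} if it admits no infinite sequence
$a_0\to a_1\to\cdots$. It is \textbf{confluent} (resp.\ \textbf{locally
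confluent}) if $b$ and $c$ have a common $\to^*$-reduct whenever $a\to^*b$ and
$a\to^*c$ (resp.\ $a\to b$ and $a\to c$). Newman's Lemma states that a
terminating and locally confluent relation is confluent~\cite{BN98}. Every
element then has exactly one normal form.

\section{The $\LM$-Calculus}\label{s:calculus}

This section presents the calculus of~\cite{BKV24}, with some vocabulary for
speaking about its syntax trees.

\subsection{Terms and Contexts for $\LM$}

Variables $x,y,\dots$ and names $\alpha,\beta,\dots$ are jointly called
\textbf{symbols}. An \textbf{object} $o,p,q$ is a term, a command or a stack:
\[
\begin{array}{rrcl}
\textbf{(Terms)} & t,u & ::= &
  x \mid t\,u \mid \lambda x.t \mid \mu\alpha.c \mid t\es{x}{u}\\
\textbf{(Commands)} & c,d & ::= &
  [\alpha]\,t \mid c\er{\alpha}{\alpha'}{s}\\
\textbf{(Stacks)} & s & ::= & t \mid t\cdot s
\end{array}
\]
Both $\lambda x.t$ and $\mu\alpha.c$ are called \textbf{abstractions}. The
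\textbf{explicit substitution} $t\es{x}{u}$ binds $x$ in its body $t$. The
\textbf{explicit replacement} $c\er{\alpha}{\alpha'}{s}$ binds $\alpha$ in its
body $c$, and its superscript is a free occurrence of $\alpha'$. Concatenation
of stacks is written $s\cdot s'$, and $t::s$ stands for $t\,u_1\cdots u_n$ when
$s=u_1\cdot\ldots\cdot u_n$. We write $x\notin o$ and $\alpha\notin o$ when the
symbol does not occur in $o$.

Objects are taken up to renaming of bound symbols. We follow the
\textbf{variable convention}: the binders of an object are distinct from each
other and from its free symbols. Thus a bound symbol occurs only in the scope
of its binder.

A \textbf{context} $\cO$ is an object with one hole, $\Box$ for a term or
$\boxdot$ for a command. Plugging is written $\cO\pl{q}$, and the composition
$\cA\pl{\cB}$ of two contexts is abbreviated $\cA\cB$. A context
\textbf{captures} a symbol if the hole is in the scope of a binder for it. We
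write $\fc(q,\cO)$ if $\cO$ captures no free symbol of $q$, and
$\fc(\alpha,\cO)$ if it does not capture $\alpha$. A \textbf{frame} is a
context of one of the forms
\[
\Box\,u\qquad \lambda x.\Box\qquad \Box\es{x}{u}\qquad
\mu\alpha.\boxdot\qquad [\alpha]\,\Box\qquad \boxdot\er{\alpha}{\alpha'}{s},
\]
and a \textbf{linear context} is a possibly empty composition of frames. We use
$\LTT$ for linear contexts from terms to terms and $\LCC$ for those from
commands to commands. A \textbf{substitution context} $\cL$ is a possibly empty
composition of frames $\Box\es{x}{u}$.

The term $u$ in $t\,u$ or $t\es{x}{u}$, and each element of $s$ in
$c\er{\alpha}{\alpha'}{s}$, is an \textbf{argument}. The \textbf{depth} of a
node of the syntax tree, or of an occurrence of a symbol, is the number of
arguments that contain it. The hole of a linear context has depth~$0$.

\subsection{Substitution and Replacement in $\LM$}

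An \textbf{operation} $\varphi$ is a capture-avoiding substitution $\is{x}{u}$,
with argument $u$, or a capture-avoiding replacement
$\ir{\alpha}{\alpha'}{s}$, whose arguments are the elements of $s$. The
replacement $\varphi=\ir{\alpha}{\alpha'}{s}$ commutes with all constructors,
except at the free occurrences of $\alpha$:
\begin{equation}\label{eq:repl}
([\alpha]\,t)\varphi=[\alpha']\,(t\varphi::s)
\qquad\qquad
(c\er{\beta}{\alpha}{s'})\varphi=(c\varphi)\er{\beta}{\alpha'}{s'\varphi\cdot s}.
\end{equation}
Operations act on contexts by leaving the hole unchanged, so that
$(\cO\pl{q})\varphi=(\cO\varphi)\pl{q\varphi}$ when the binders of $\cO$ are
fresh for $\varphi$. We write $q[\varphi]$ for the explicit counterpart of
$q\varphi$, namely $q\es{x}{u}$ or $q\er{\alpha}{\alpha'}{s}$.

\subsection{Reduction Semantics of $\LM$}

\begin{defi}
Reduction is the closure under all contexts of the following rules, where
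$\fc(u,\cL)$ holds and $\alpha'$ is fresh in $\dM$:
\[
\begin{array}{rll@{\qquad\quad}rll}
\cL\pl{\lambda x.t}\,u & \mapsto_{\dB} & \cL\pl{t\es{x}{u}} &
t\es{x}{u} & \mapsto_{\rS} & t\is{x}{u}\\[2pt]
\cL\pl{\mu\alpha.c}\,u & \mapsto_{\dM} &
  \cL\pl{\mu\alpha'.c\er{\alpha}{\alpha'}{u}} &
c\er{\alpha}{\alpha'}{s} & \mapsto_{\rR} & c\ir{\alpha}{\alpha'}{s}
\end{array}
\]
An explicit replacement is \textbf{linear} if it binds exactly one occurrence,
and that occurrence has the same depth as the replacement. We write $\Rl$ for
the restriction of $\rR$ to linear replacements and $\Rm$ for its restriction
to all the others.
\end{defi}

The body of a linear replacement on $\alpha$ is thus $\LCC\pl{[\alpha]\,t}$ or
$\LCC\pl{d\er{\beta}{\alpha}{s'}}$, with no other occurrence of $\alpha$. These
two cases of $\Rl$ are the rules $\mathtt{N}$ and $\mathtt{C}$ of~\cite{BKV24},
while $\Rm$ is, as in that paper, the union of $\mathtt{Rnl}$, $\mathtt{Nnl}$
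and $\mathtt{Cnl}$.

We also use an auxiliary relation, which is not part of the calculus:
\[
\cO\pl{\mu\alpha.[\alpha]\,t}\ \to_\theta\ \cO\pl{t}
\qquad\text{if }\alpha\notin t .
\]
Its converse is written $\leftarrow_\theta$. A step in either direction is
\textbf{applied} if $\cO$ has the form $\cO'\pl{\cL\,u}$, that is, if the
displayed $\mu\alpha$ is the abstraction of a $\dM$-redex.

\section{The Strong Bisimulation for $\LM$}\label{s:bisim}

We first recall the two relations that the theorem is about. We then introduce
exchanges and use them to prove it.

\paragraph{Plain Forms.}
\textbf{Plain reduction} $\to_\PP$ is the union of $\to_{\dB}$, $\to_{\dM}$ and
$\to_{\Rl}$. Its normal forms are called \textbf{plain}.

\begin{prop}\label{p:plain}
The relation ${\to_\PP}\cup{\to_\theta}$ is terminating, and $\to_\PP$ is
confluent.
\end{prop}

\begin{proof}
By a polynomial weight and Newman's Lemma; see Appendix~\ref{a:plain}.
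\end{proof}

\begin{defi}
Let $\PP(o)$ be the plain normal form of $o$. For $o$ plain and
$r\in\{\rS,\Rm\}$, we put $o\rightsquigarrow_r\PP(o_1)$ whenever $o\to_r o_1$.
\textbf{Meaningful reduction} $\rightsquigarrow$ is the union of
$\rightsquigarrow_{\rS}$ and $\rightsquigarrow_{\Rm}$.
\end{defi}

\paragraph{Structural Equivalence.}
The five axioms of~\cite{BKV24} are shown in Figure~\ref{f:axioms}.

\begin{figure}[ht]
\small
\[
\begin{array}{rcll}
\LTT\pl{t}\es{x}{u} & \simeq_{\mathtt{exsubs}} & \LTT\pl{t\es{x}{u}}
  & x\notin\LTT,\ \fc(u,\LTT)\\[2pt]
\LCC\pl{c}\er{\alpha}{\alpha'}{s} & \simeq_{\mathtt{exrepl}}
  & \LCC\pl{c\er{\alpha}{\alpha'}{s}}
  & \alpha\notin\LCC,\ \fc(\alpha',\LCC),\ \fc(s,\LCC)\\[2pt]
{[\beta]}\,\mu\alpha.\LCC\pl{c} & \simeq_{\mathtt{exren}}
  & \LCC\pl{[\beta]\,\mu\alpha.c}
  & \alpha\notin\LCC,\ \fc(\beta,\LCC)\\[2pt]
{[\alpha']}\lambda x.\mu\alpha.[\beta']\lambda y.\mu\beta.c
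  & \simeq_{\mathtt{ppop}}
  & [\beta']\lambda y.\mu\beta.[\alpha']\lambda x.\mu\alpha.c
  & \beta\neq\alpha',\ \alpha\neq\beta'\\[2pt]
\mu\alpha.[\alpha]\,t & \simeq_{\theta} & t & \alpha\notin t
\end{array}
\]
\caption{The axioms of structural equivalence.}\label{f:axioms}
\end{figure}

\begin{defi}\label{d:simeq}
\textbf{Structural equivalence} $\simeq$ is the congruence on plain forms
generated by Figure~\ref{f:axioms}. That is, it is the least equivalence
relation on plain forms such that $\cO\pl{q}\simeq\cO\pl{q'}$ whenever $q$ and
$q'$ are the two sides of an axiom and both $\cO\pl{q}$ and $\cO\pl{q'}$ are
plain.
\end{defi}

\paragraph{Exchanges.}
Two contexts are \textbf{independent} if no symbol captured by one of them
occurs in the other.

\begin{defi}
An \textbf{exchange} is a pair of objects, not necessarily plain, of the form
\[
\cO\pl{\cA\cB\pl{q}}\ \bowtie\ \cO\pl{\cB\cA\pl{q}},
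\]
where $\cA$ and $\cB$ are independent linear contexts and either
\begin{enumerate}
\item both go from commands to commands (a \textbf{command exchange}), or
\item both go from terms to terms and at least one is a substitution context
(a \textbf{term exchange}).
\end{enumerate}
A \textbf{move} is a step of one of the relations $\bowtie$, $\to_\theta$,
$\leftarrow_\theta$, and $\rhd$ ranges over these three relations. A move is
\textbf{safe} unless it is an applied $\theta$-step.
\end{defi}

Moves are closed under contexts, and the converse of a safe move is a safe
move. By independence, each binder binds the same occurrences on the two sides
of an exchange. We may therefore rename bound symbols on both sides at once,
and assume the variable convention for both.

The first four axioms are exchanges, their side conditions expressing
independence. Indeed, $\mathtt{exsubs}$ exchanges $\Box\es{x}{u}$ with $\LTT$;
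$\mathtt{exrepl}$ and $\mathtt{exren}$ exchange
$\boxdot\er{\alpha}{\alpha'}{s}$ and $[\beta]\,\mu\alpha.\boxdot$,
respectively, with $\LCC$; and $\mathtt{ppop}$ exchanges
$[\alpha']\,\lambda x.\mu\alpha.\boxdot$ with
$[\beta']\,\lambda y.\mu\beta.\boxdot$. Unlike the axioms, moves are stable
under operations.

\begin{lem}[Stability]\label{l:stab}
Let $\varphi$ be an operation.
\begin{enumerate}
\item If $o\rhd p$, then $o\varphi\rhd p\varphi$.
\item If $\psi$ results from $\varphi$ by a $\rhd$-step in one of its
arguments, then $o\varphi\rhd^* o\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose the binders of $o$ and $p$ fresh for $\varphi$. By (\ref{eq:repl}),
$\varphi$ sends each frame to a frame of the same form, except that
$[\alpha]\,\Box$ may become the linear context $[\alpha']\,(\Box::s)$. So
$\varphi$ preserves linear contexts and substitution contexts, together with
their sorts and the symbols they capture. It introduces only symbols of
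$\varphi$, so it preserves independence. This settles exchanges. For
$\theta$-steps, $(\mu\gamma.[\gamma]\,t)\varphi=\mu\gamma.[\gamma]\,t\varphi$,
and $\gamma\notin t$ implies $\gamma\notin t\varphi$.

(2) Perform the step in each copy of that argument in $o\varphi$.
\end{proof}

The next lemma treats plain and meaningful steps together.

\begin{lem}[Commutation]\label{l:comm}
Let $o\rhd p$ be a safe move and $r\in\{\dB,\dM,\rS,\Rl,\Rm\}$. If
$o\to_r o'$, then there exists $p'$ such that $p\to_r p'$ and $o'\rhd^* p'$. In
particular, $o$ is plain if and only if $p$ is plain.
\end{lem}

\begin{proof}
Call \emph{pieces} the components $\cO,\cA,\cB,q$ of an exchange, or the
components $\cO,t$ of a $\theta$-step. The root of the contracted redex is an
application, an explicit substitution or an explicit replacement. It therefore
belongs to a piece, and is a node of $p$ as well. We obtain $p'$ by reducing
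$p$ at this same node.

\medskip\noindent
\emph{Rules $\rS$, $\Rl$ and $\Rm$.} Each node of a piece has the same depth in
$o$ and in $p$, and if it is a binder it binds the same occurrences. Hence an
explicit replacement is linear in $o$ exactly when it is linear in $p$, and the
two steps use the same rule. Let $m[\varphi]$ be the redex in $o$. There are
three cases.
\begin{enumerate}
\item \emph{The redex lies entirely within one piece} (so within an argument,
if this piece is $\cA$ or $\cB$). Both steps make the same change to that piece
and give it no new free symbol. Thus $o'\rhd p'$.

\item \emph{Its root is in $\cO$, above the hole.} The hole is then in $m$ or
in an argument of $\varphi$. We conclude by item (1) or item (2) of
Lemma~\ref{l:stab}, respectively.

\item \emph{Its root is a frame of $\cA$ or $\cB$.} Name the contexts so that
$\cA=\cA_1\pl{\cA_2[\varphi]}$, with $o$ being either side of the exchange, and
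put $\cA'=\cA_1\pl{\cA_2\varphi}$. The symbol on which $\varphi$ acts is
captured by $\cA$, so $\cB\varphi=\cB$. The two steps are therefore
\[
\cO\pl{\cA\cB\pl{q}}\to_r\cO\pl{\cA'\cB\pl{q\varphi}}
\qquad\text{and}\qquad
\cO\pl{\cB\cA\pl{q}}\to_r\cO\pl{\cB\cA'\pl{q\varphi}} .
\]
As in Lemma~\ref{l:stab}, $\cA'$ is linear with the sorts of $\cA$, and is a
substitution context if $\cA$ is one. Its free and captured symbols are among
those of $\cA$, so it is independent of $\cB$. Thus $o'\bowtie p'$.
\end{enumerate}

\noindent
\emph{Rules $\dB$ and $\dM$.} A redex consists of an application node and an
abstraction node joined by a \emph{path}, which goes from the application to
its function and then only through bodies of explicit substitutions. The two
nodes of the given redex are also joined by a path in $p$:
\begin{itemize}
\item For a $\theta$-step, the path lies in one piece, since a path leaving
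$\cO$ would make the step applied.
\item For a command exchange, the path lies in one piece, since its nodes are
terms whereas the pieces meet at commands.
\item For a term exchange, $o$ and $p$ differ only in the place where a
substitution context is inserted, and such a context never interrupts a path.
\end{itemize}
On both sides, contracting the redex amounts to the same two local edits:
\begin{itemize}
\item[(i)] delete the frame $\Box\,u$ of the application;
\item[(ii)] turn the frame $\lambda x.\Box$ of the abstraction into
$\Box\es{x}{u}$, or its frame $\mu\alpha.\boxdot$ into
$\mu\alpha'.\boxdot\er{\alpha}{\alpha'}{u}$.
\end{itemize}
Carry out these edits on the pieces; if the hole of $\cO$ is in $u$, it travels
with $u$. Then $o'$ and $p'$ are assembled from the edited pieces just as $o$
and $p$ are from the original ones. It remains to check the side conditions of
the move.

The edits preserve sorts and linearity of contexts. A substitution context has
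no application or abstraction frame, so it can be edited only inside an
argument and remains a substitution context. A piece gains no symbol besides
the fresh $\alpha'$, unless it receives $u$ from another piece. This happens
only in a term exchange, and it affects independence only if the recipient is
$\cA$ or $\cB$, say $\cA$. Then $\cA$ has an abstraction frame, so $\cB$ is a
substitution context and $u$ comes from $\cO$. By the variable convention, $u$
contains no symbol captured by $\cB$. Thus $o'\rhd p'$.

\medskip
The last assertion follows by applying the first one to the move and to its
converse.
\end{proof}

On plain forms, exchanges add nothing to the original axioms.

\begin{lem}[Derivability]\label{l:deriv}
If $o$ is plain and $o\bowtie p$, then $p$ is plain and $o\simeq p$.
\end{lem}

\begin{proof}
The object $p$, and every object met below, is reached from $o$ by safe moves,
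and so is plain by Lemma~\ref{l:comm}. Each use of an axiom below is therefore
allowed by Definition~\ref{d:simeq}.

A term exchange is obtained by using $\mathtt{exsubs}$ once for each frame of
the substitution context. Consider then a command exchange of $\cA$ and $\cB$.
Neither context has an application frame. Otherwise take the innermost one:
since the hole is a command, it is followed by some substitution frames and
then by an abstraction frame, which gives a plain redex. So $\cA$ and $\cB$ are
compositions of replacement frames and of blocks
\[
[\alpha]\,\cF_1\cdots\cF_n\pl{\mu\beta.\boxdot}\qquad(n\geq 0),
\]
where each $\cF_i$ has the form $\lambda x.\Box$ or $\Box\es{x}{u}$. In both
$o$ and $p$, insert a context $\mu\gamma.[\gamma]\,\Box$, with $\gamma$ fresh,
between any two consecutive $\cF_i$. These $\theta$-steps are safe because
blocks have no application frames. We may thus assume that $\cA$ and $\cB$ are
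compositions of \emph{atoms}, of four kinds:
\[
\boxdot\er{\alpha}{\alpha'}{s}\qquad\quad
[\alpha]\,\mu\beta.\boxdot\qquad\quad
[\alpha]\,\lambda x.\mu\beta.\boxdot\qquad\quad
[\alpha]\,((\mu\beta.\boxdot)\es{x}{u}).
\]
Each atom of $\cA$ is independent of each atom of $\cB$. By exchanging them one
pair at a time, we may assume that $\cA$ and $\cB$ are atoms.

If one of them is of the first or second kind, the exchange is an instance of
$\mathtt{exrepl}$ or $\mathtt{exren}$. If both are of the third kind, it is an
instance of $\mathtt{ppop}$. Otherwise, up to symmetry,
$\cA=[\alpha]\,((\mu\beta.\boxdot)\es{x}{u})$ and $\cB=[\gamma]\,\cT$ for a
linear context $\cT$. Inside $\cO$ we compute
\[
\begin{array}{rcl}
\cA\cB\pl{q}
 & = & [\alpha]\,((\mu\beta.[\gamma]\,\cT\pl{q})\es{x}{u})\\[2pt]
 & \simeq_{\mathtt{exsubs}} &
   [\alpha]\,\mu\beta.[\gamma]\,(\cT\pl{q}\es{x}{u})\\[2pt]
 & \simeq_{\mathtt{exren}} &
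   [\gamma]\,(\cT\pl{[\alpha]\,\mu\beta.q}\es{x}{u})\\[2pt]
 & \simeq_{\mathtt{exsubs}} &
   [\gamma]\,\cT\pl{[\alpha]\,((\mu\beta.q)\es{x}{u})}\ =\ \cB\cA\pl{q}.
\end{array}
\]
The side conditions $x,\beta\notin\cB$, $\fc(\alpha,\cB)$ and $\fc(u,\cB)$ hold
by independence, and $\beta\notin u$ holds by the variable convention.
\end{proof}

\paragraph{Strong Bisimulation Result.}
Plain normalisation sends every move, safe or not, into $\simeq$.

\begin{lem}[Projection]\label{l:proj}
If $o\rhd^* p$, then $\PP(o)\simeq\PP(p)$.
\end{lem}

\begin{proof}
Suppose first that $o\bowtie^* p$. By Lemma~\ref{l:comm} and induction on the
number of exchanges, $\bowtie^*$ is a strong bisimulation for $\to_\PP$. So
$o\to_\PP^*\PP(o)$ yields $p\to_\PP^* p'$ with $\PP(o)\bowtie^* p'$. By
Lemma~\ref{l:deriv}, $p'$ is plain and $\PP(o)\simeq p'=\PP(p)$.

For $\theta$-steps, as $\simeq$ is an equivalence, it suffices to consider one
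step $o\to_\theta p$. We reason by well-founded induction on $o$ along
${\to_\PP}\cup{\to_\theta}$ (Proposition~\ref{p:plain}).
\begin{itemize}
\item The step is safe and $o$ is plain. Then $p$ is plain by
Lemma~\ref{l:comm}, and $o\simeq p$ by axiom $\theta$.

\item The step is safe and $o\to_\PP o'$. Lemma~\ref{l:comm} gives
$p\to_\PP p'$ with $o'\to_\theta^* p'$. The induction hypothesis applies to
each step of the latter sequence, so $\PP(o)=\PP(o')\simeq\PP(p')=\PP(p)$.

\item The step is applied, say $o=\cO\pl{\cL\pl{\mu\alpha.[\alpha]\,t}\,u}$
with $\alpha\notin t$. A $\dM$-step and an $\Rl$-step lead from $o$ to
\[
o'=\cO\pl{\cL\pl{\mu\alpha'.[\alpha']\,t\,u}}
\ \to_\theta\ \cO\pl{\cL\pl{t\,u}}
\ \bowtie\ \cO\pl{\cL\pl{t}\,u}=p .
\]
The induction hypothesis covers this $\theta$-step and the first paragraph
covers the exchange. Hence $\PP(o)=\PP(o')\simeq\PP(p)$.\qedhere
\end{itemize}
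\end{proof}

We can now prove the theorem of Bonelli, Kesner and Viso.

\begin{thm}\label{t:main}
Let $o,p$ be $\LM$-objects. If $o\simeq p$ and $o\rightsquigarrow o'$, then
$p\rightsquigarrow p'$ and $o'\simeq p'$ for some $p'$. Moreover, the two steps
use the same rule $r\in\{\rS,\Rm\}$.
\end{thm}

\begin{proof}
By induction on the length of a chain of axioms from $o$ to $p$, we may assume
that $o$ and $p$ are plain forms related by one use of an axiom, in either
direction. This is a move $o\rhd p$. It is safe, because one side of an applied
$\theta$-step contains a $\dM$-redex. Let $o\to_r o_1$ with $o'=\PP(o_1)$.
Lemma~\ref{l:comm} gives $p\to_r p_1$ with $o_1\rhd^* p_1$. Take
$p'=\PP(p_1)$. Then $p\rightsquigarrow_r p'$, and $o'\simeq p'$ by
Lemma~\ref{l:proj}.
\end{proof}

\begin{exa}\label{e:ppop}
We run the proof on the example that follows the theorem in~\cite{BKV24}. Let
$\cA=[\alpha]\,\lambda x.\mu\gamma.\boxdot$,
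$\cB=[\alpha]\,\lambda y.\mu\delta.\boxdot$ and
$\varphi=\ir{\alpha}{\alpha'}{u}$. Take $u$ and $c$ plain and, for simplicity,
$\alpha\notin c$. Put $\cA'=[\alpha']\,((\mu\gamma.\boxdot)\es{x}{u})$ and
$\cB'=[\alpha']\,((\mu\delta.\boxdot)\es{y}{u})$. Then
\[
\begin{array}{ccccc}
(\cA\cB\pl{c})[\varphi] & \to_{\Rm} & (\cA\varphi)(\cB\varphi)\pl{c}
  & \to_{\dB}^* & \cA'\cB'\pl{c}\\
\bowtie & & \bowtie & & \bowtie\\
(\cB\cA\pl{c})[\varphi] & \to_{\Rm} & (\cB\varphi)(\cA\varphi)\pl{c}
  & \to_{\dB}^* & \cB'\cA'\pl{c}
\end{array}
\]
The left exchange is an instance of $\mathtt{ppop}$. The middle one relates
objects that are not plain. The right one relates plain forms again, so it
belongs to $\simeq$ by Lemma~\ref{l:deriv}.
\end{exa}

\begin{rem}
By Lemma~\ref{l:proj}, two plain forms joined by a chain of axioms through
arbitrary objects are already $\simeq$-equivalent. So the relation in
Definition~\ref{d:simeq} does not depend on whether intermediate objects are
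required to be plain. Lemmas~\ref{l:stab} and~\ref{l:proj} also show that
$o\simeq p$ implies $\PP(\cO\pl{o})\simeq\PP(\cO\pl{p})$ and
$\PP(o\varphi)\simeq\PP(p\varphi)$. These closure properties, which the
original proof establishes one at a time, are by-products here.
\end{rem}

\section{Conclusion}\label{s:conclusion}

This paper proves that structural equivalence in $\LM$ is a strong bisimulation
by enlarging its generators until reduction preserves them. One commutation
lemma then serves for plain and for meaningful steps, and the passage back to
the original axioms is made once, on plain forms.

The closest work is the original proof~\cite{BKV24}, from which several
ingredients are taken. Linear contexts come from there. So does the permutation
of a linear context with a substitution context, or with a sequence of
replacements and renamings, whose interaction with plain reduction is studied
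in its Appendix~C. The latter permutation is a special command exchange, but it
does not cover $\mathtt{ppop}$ and is not stable under replacement; allowing
both contexts to be arbitrary is what makes Lemmas~\ref{l:stab}
and~\ref{l:comm} hold. In Lemma~\ref{l:deriv}, the cutting of contexts by
$\theta$ adapts a device from Appendix~E of that paper, and the final
three-step computation follows their treatment of Example~\ref{e:ppop}.

Stability under substitution followed by one-step commutation is the standard
route to strong bisimulation for calculi at a
distance~\cite{AK12,ABKL14,Acc23}. Axioms that carry one cut across a whole
context are used by Accattoli~\cite{Acc23,Acc24}. Barenbaum, Bonelli and
Lerena~\cite{BBL26} also change the presentation of a structural equivalence in
order to prove a strong bisimulation, for a different, linear, classical
calculus. Lemma~\ref{l:proj} is a statement of the kind studied in rewriting
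modulo an equivalence~\cite{Hue80}.

The other results of~\cite{BKV24}, namely confluence of the whole of $\LM$ and
the correspondence between $\simeq$ and a restriction of Laurent's
$\sigma$-equivalence, are not needed for the bisimulation theorem and have not
been revisited here.

\appendix

\section{Existence and Uniqueness of Plain Forms}\label{a:plain}

We prove Proposition~\ref{p:plain}. The weight below is a variant of the
polynomial interpretation in \cite[Appendix~B]{BKV24}.

\begin{proof}[Proof of termination]
Assign to each object an integer weight, always at least $2$:
\[
\begin{array}{c}
|x|=2\qquad |t\,u|=|t\es{x}{u}|=|t|\,|u|\qquad
|\lambda x.t|=|t|+2\qquad |\mu\alpha.c|=|c|+2\\[4pt]
|[\alpha]\,t|=|t|\qquad |c\er{\alpha}{\alpha'}{s}|=|c|\,|s|+1\qquad
|t\cdot s|=|t|\,|s|
\end{array}
\]
By induction on $\cO$ we have $|\cO\pl{q}|=a|q|+b$, where $a\geq1$ and
$b\geq0$ depend only on $\cO$, and $b=0$ for substitution contexts. It is thus
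enough to see that steps at the root decrease the weight.
\begin{itemize}
\item $\theta$: $|t|+2>|t|$.
\item $\dB$: $a(|t|+2)|u|>a|t|\,|u|$.
\item $\dM$: $a(|c|+2)|u|>a(|c|\,|u|+3)$, since $|u|\geq2$.
\item $\Rl$: let the redex be $c[\varphi]$, with
$\varphi=\ir{\alpha}{\alpha'}{s}$ and $c=\LCC\pl{d}$, the only occurrence of
$\alpha$ being at the root of $d$. Both clauses of (\ref{eq:repl}) give
$|d\varphi|\leq|d|\,|s|$. Hence
$|c\varphi|\leq a|d|\,|s|+b\leq|c|\,|s|<|c[\varphi]|$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of confluence]
A plain step preserves the number of free occurrences of each name at each
depth. Indeed, it moves arguments to argument positions of the same depth,
without copying or erasing them, and in an $\Rl$-step the superscript takes the
place of an occurrence of its own depth. So a linear replacement remains linear
after a plain step in its body.

By Newman's Lemma it suffices to join the reducts of two distinct plain
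redexes. Disjoint redexes commute, so assume that one redex is the whole
object. The root of the other is an application or an explicit replacement. If
the outer redex is $\cL\pl{\lambda x.t}\,u$ or $\cL\pl{\mu\alpha.c}\,u$, the
inner one therefore lies in $t$, $c$, $u$ or an argument of $\cL$. Each of
these appears once, unchanged, in the reduct, and the two steps commute. The
same holds if the outer redex is a linear $c[\varphi]$, with
$\varphi=\ir{\alpha}{\alpha'}{s}$, and the inner one lies in $s$.

There remains the case of a linear $c[\varphi]$ with $c\to_\PP c'$. We have
$c'[\varphi]\to_{\Rl}c'\varphi$ by the first paragraph, so it suffices to show
$c\varphi\to_\PP c'\varphi$. Since $\varphi$ commutes with plugging, we need
only check that it sends an instance of a plain rule to an instance of the same
rule. For $\dB$ and $\dM$ this holds because $\varphi$ commutes with every
constructor displayed in these rules. For $d[\psi]\mapsto_{\Rl}d\psi$, with
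$\psi=\ir{\beta}{\gamma}{s'}$, we have $(d[\psi])\varphi=(d\varphi)[\psi']$,
where
\[
\psi'=\ir{\beta}{\alpha'}{s'\varphi\cdot s}\quad\text{if }\gamma=\alpha,
\qquad\qquad
\psi'=\ir{\beta}{\gamma}{s'\varphi}\quad\text{otherwise.}
\]
This replacement is linear, as $\varphi$ neither copies the occurrence of
$\beta$ nor changes its depth. Finally, $(d\varphi)\psi'=(d\psi)\varphi$. Both
sides differ from $d\varphi$ only at the occurrence of $\beta$, and on both
sides this occurrence receives the stack and the superscript of $\psi'$,
because $(t::s_1)::s_2=t::(s_1\cdot s_2)$ and concatenation is associative.
\end{proof}

\end{document}
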